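\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}
\newtheorem*{cor2}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
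\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cor}{cor}

\numberwithin{equation}{section}

\begin{document}
\title{Visibility of Shafarevich--Tate classes in modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Jetchev and Stein conjectured that every Shafarevich--Tate class of a modular abelian variety is visible in a quotient of some $J_0(N)$. For elliptic curves, this was known for classes of order $2$ and $3$, and for classes of prime order under further hypotheses. We show that Kolyvagin's derived classes come from rational points on Jacobians of non-split Cartan curves, and we deduce cases of the conjecture for classes of arbitrary order. In particular, the conjecture holds in full for more than $66\%$ of all elliptic curves over $\Q$.
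\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over $\Q$ with Shafarevich--Tate group $\Sha(A)$, and let $B$ be an abelian variety containing $A$. Following Mazur, a class $c\in H^1(\Q,A)$ is said to be \textit{visible} in $B$ if it dies in $H^1(\Q,B)$. The corresponding torsor is then the fibre of $B\lra B/A$ over a rational point. The computations of Cremona--Mazur \cite{CM} and Agashe--Stein \cite{AS} show that for $A\subseteq J_0(N)$, many classes in $\Sha(A)$ are visible in $J_0(N)$, and that some of the others become visible at a higher level.

We call an abelian variety \textit{modular} if it is a quotient of some $J_0(N)$, and we call a class \textit{modular} if it is visible in a modular abelian variety. Jetchev and Stein \cite[Conjecture 7.1.1, $h=0$]{JS} conjectured that for modular $A$, every class in $\Sha(A)$ is modular. For an elliptic curve $E$, they proved this for classes of order $2$ and $3$ \cite[Proposition 7.2.1]{JS}, using constructions of Mazur and Klenke. More recently, Tamiozzo \cite{Ta} proved that $\Sha(E)[p]$ consists of modular classes when $E$ has squarefree conductor, $p\geq5$ is a good ordinary prime, and $E[p]$ has full Galois image and satisfies a ramification condition. His general theorem also allows certain supersingular primes.

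In this paper, we treat classes of arbitrary order. One case of our result uses the following statement.
\begin{itemize}
\item[(G)] The squarefree integers $d$ for which the twist $E^{(d)}$ has analytic rank at most one have density one.
\end{itemize}
This is proved for every $E/\Q$ in the recent preprint \cite[Theorem 1.2]{OA}. We keep it as an explicit hypothesis, so that the reader can see what depends on it.

\begin{thm2}[Theorem \ref{main theorem}]
Let $E$ be an elliptic curve over $\Q$. Every class in $\Sha(E)[p^\infty]$ is modular in each of the following cases.
\begin{enumerate}
\item[(a)] $p$ is odd, $E[p]$ is irreducible, and $E$ has analytic rank at most one.
\item[(b)] $p\geq 5$ is a prime of good ordinary reduction, and $E[p]$ is irreducible.
\item[(c)] $p=2$, $E[2]$ is irreducible, the Galois image on $T_2E$ contains $-1$, and $E$ has analytic rank at most one.
\item[(d)] $p=2$, and \textup{(G)} holds for $E$.
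\end{enumerate}
\end{thm2}

There is no condition on the reduction at $p$ in (a), (c) and (d), and none on the rank in (b) and (d). Granted \cite{OA}, case (d) settles the $2$-primary part of the conjecture for all elliptic curves over $\Q$. Case (a) extends to modular abelian varieties of any dimension (Theorem \ref{odd}). We do not obtain the whole conjecture, and the cases left open are listed in Section \ref{remarks}.

We now outline the proof, which has two ingredients. The first is geometric. Kolyvagin's derivative construction can be performed over the function field of a modular curve, before one specializes to a Heegner point. It then produces an \'etale torsor over a curve with non-split Cartan level structure. Since the values of such a torsor come from rational points on the Jacobian, we obtain the following.

\begin{thm2}[Theorem \ref{kol modular}]
Let $\ka(n)\in H^1(K,A[p^M])$ be a Kolyvagin class attached to a newform and a Heegner field $K$, and let $\nu(n)$ be the number of primes dividing $n$. Then the image of $6\cdot4^{\nu(n)}\cor_{K/\Q}\ka(n)$ in $H^1(\Q,A)$ is modular.
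\end{thm2}

The second ingredient is duality. For a suitable set $\cL$ of primes and a suitable modular $B\supseteq A$, we verify two properties.
\begin{enumerate}
\item[(I)] There is an integer $s$, independent of $M$, such that $p^sx$ is modular for every $x\in H^1(\Q,B)[p^M]$ which is locally trivial outside $\cL$.
\item[(II)] The image in $H^1(\Q,B)$ of a given class of $\Sha(A)[p^\infty]$ has the form $p^sx$ for such an $x$.
\end{enumerate}
The division in (II) absorbs every error term in (I), so we need no multiplicity one theorem and no control of Tamagawa numbers or of the Heegner index. For odd $p$ we take $B=A$. For $p=2$, property (II) can fail for $B=A$. We then use the principle behind the capitulation of ideal classes: extension of scalars is dual to the norm, and so the obstruction disappears in a Weil restriction once its dual is killed by the norm element.

That derived classes generate Selmer groups under large image hypotheses goes back to Kolyvagin \cite{Ko}, McCallum \cite{Mc} and Zhang \cite{Zh}. Our treatment of error terms in (I) is in the spirit of Nekov\'a\v{r} \cite{Ne}. Auxiliary ramification was used to split Shafarevich--Tate classes by \c{C}iperiani and Wiles \cite{CW}, and derivatives of non-CM modular points were studied by Wuthrich \cite{Wu} and Hatton \cite{Ha}. Tamiozzo's proof uses instead the Bertolini--Darmon classes on Shimura curves.

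The following consequence does not use (G).

\begin{cor2}[Corollary \ref{density}]
The conjecture of Jetchev and Stein holds for at least $66.48\%$ of the elliptic curves over $\Q$, ordered by height.
\end{cor2}

\section{Modular classes} \label{modular classes}

We write $G_k$ for the absolute Galois group of a field $k$, and $A^t$ for the dual of $A$. We fix a complex conjugation $\rho\in G_\Q$. Newforms always have weight two and trivial character. An abelian variety over $\Q$ is modular if and only if it is isogenous to a product of the varieties $A_f$ attached to newforms. Products and quotients of modular abelian varieties are therefore modular.

\begin{lemma} \label{formal}
Let $A$ and $B$ be modular, and let $Z$ be a finite group scheme or an abelian variety over $\Q$. Let $\alpha:Z\lra A$ and $\beta:Z\lra B$ be homomorphisms with $\beta$ injective. If $\xi\in H^1(\Q,Z)$ and $\beta_*\xi$ is modular, then $\alpha_*\xi$ is modular. In particular, the modular classes form subgroups which are preserved by homomorphisms.
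\end{lemma}

\begin{proof}
After enlarging $B$, we may assume that $\beta_*\xi=0$. As $\beta$ is injective, $A$ embeds in the modular abelian variety
\[ (A\times B)/\{(\alpha z,-\beta z) : z\in Z\}. \]
The two maps from $Z$ to this quotient agree, and so $\alpha_*\xi$ dies there. Taking $\beta$ to be the identity shows that homomorphisms preserve modular classes. Applying this to the difference map $A\times A\lra A$ gives the subgroup property.
\end{proof}

Let $X$ be a smooth projective geometrically connected curve over $\Q$, and let $\eta\in H^1_{\text{\'et}}(X,A[m])$. For a closed point $x$, put $\eta(x)=\cor_{\Q(x)/\Q}x^*\eta\in H^1(\Q,A[m])$. We extend this linearly to divisors.

\begin{proposition} \label{torsor}
Suppose that $A$ and the Jacobian $J$ of $X$ are modular. Let $D_0$ be a divisor of degree $d$ with $\eta(D_0)=0$. Then for every divisor $D$, the image of $d^2\eta(D)$ in $H^1(\Q,A)$ is modular.
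\end{proposition}

\begin{proof}
Let $\theta\in H^1_{\text{\'et}}(J,J[m])$ be the class of the isogeny $[m]$. Its value at a point of $J$ is given by the Kummer map $\delta$. Pulling back $\theta$ along any Abel--Jacobi map gives a $G_\Q$-equivariant isomorphism
\[ \Hom(J[m],A[m])\cong H^1_{\text{\'et}}(X_{\overline\Q},A[m]). \]
Thus $\eta$ determines a $G_\Q$-homomorphism $\alpha:J[m]\lra A[m]$. Consider the $\Q$-morphism $j:X\lra J$ sending $x$ to the class of $dx-D_0$. The classes $d\eta$ and $\alpha_*j^*\theta$ agree over $\overline\Q$. By the Hochschild--Serre sequence, they differ by a constant class $\eta_0\in H^1(\Q,A[m])$. Hence
\[ d\,\eta(D)=\alpha_*\delta(j(D))+\deg(D)\,\eta_0 .\]
Since $j(D_0)=0$, the case $D=D_0$ gives $d\eta_0=0$. It follows that $d^2\eta(D)=\alpha_*\delta(d\,j(D))$. As $\delta(d\,j(D))$ dies in $H^1(\Q,J)$, we may apply Lemma \ref{formal} with $Z=J[m]$.
\end{proof}

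\section{Kolyvagin classes} \label{Kolyvagin classes}

Let $f=\sum a_nq^n$ be a newform of level $N$, and let $\Op_f$ be the ring of integers of its Hecke field. In this section, $A$ is an abelian variety isogenous to $A_f$ on which $\Op_f$ acts. We fix a non-constant map $\pi:X_0(N)\lra A$ with $\pi(\infty)=0$. Then $\pi(T_\ell x)=a_\ell\pi(x)$ for $\ell\nmid N$.

A \textit{Heegner field} for $f$ is an imaginary quadratic field $K$ of discriminant less than $-4$ in which all primes dividing $N$ split. Fix such a field, together with an ideal $\mathfrak N$ satisfying $\Op_K/\mathfrak N\cong\Z/N$. Let $\tau$ generate $\Gal(K/\Q)$. Write $K[n]$ for the ring class field of conductor $n$, and put $H=K[1]$.

Let $m=p^M$. A \textit{Kolyvagin prime of level $M$} is a prime $\ell\nmid Np$ which is inert in $K$ and for which $m$ divides both $\ell(\ell+1)/2$ and $a_\ell$. Denote by $\cN_M$ the set of squarefree products of such primes, including $1$.

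Let $n\in\cN_M$. Let $Y$ be the compactified coarse moduli curve over $\Q$ of elliptic curves $\cE$ with a $\Gamma_0(N)$-structure and a group isomorphism $\varphi:\Op_K/n\cong\cE[n]$, the latter taken up to $(\Z/n)^\times$. It is a Galois cover of $X_0(N)$ with group $\mathrm{PGL}_2(\Z/n)$. This group contains the non-split Cartan subgroup
\[ C=(\Op_K/n)^\times/(\Z/n)^\times=\prod_{\ell\mid n}C_\ell, \]
where $C_\ell$ is cyclic of order $\ell+1$. For each $\ell$ we fix a generator $\sigma_\ell$ of $C_\ell$. Put $D_\ell=\sum_{i=1}^{\ell}i\sigma_\ell^i$ and $D_n=\prod_{\ell\mid n}D_\ell$.

Let $\cM$ be the group of $\Q$-morphisms $Y\lra A$ which vanish at all points above $\infty$. It is an $\Op_f[C]$-module, with $(\ga h)(Q)=h(\ga Q)$. It is torsion-free, because every geometric component of $Y$ has a point above $\infty$.

For $e\mid n$, define $\pi_e:Y\lra A$ by applying $\pi$ to the quotient of $\cE$ by the cyclic group generated by $\varphi(n/e)$. The Hecke correspondence $T_e$ sends $\infty$ to a multiple of $\infty$, so $\pi_e\in\cM$. Since $C_\ell$ permutes the $\ell+1$ lines in $\Op_K/\ell$ simply transitively, we have $\sum_{\ga\in C_\ell}\ga\pi_n=a_\ell\pi_{n/\ell}$. Setting $h=D_n\pi_n$, we get
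\begin{equation} \label{derivative}
(\sigma_\ell-1)h=D_{n/\ell}\big((\ell+1)\pi_n-a_\ell\pi_{n/\ell}\big)\in m\cM .
\end{equation}
There is therefore a unique cocycle $\ga\mapsto z_\ga$ on $C$ with values in $\cM$ such that $mz_\ga=(\ga-1)h$.

Now let $P\in Y$ be the point given by $\cE=\C/\Op_K$, the subgroup $\mathfrak N^{-1}/\Op_K$, and $\varphi(a)=a/n$. By the theory of complex multiplication, $P$ is defined over $K[n]$, and its Galois action identifies $\Gal(K[n]/H)$ with $C$. The point $P_e=\pi_e(P)$ is the usual Heegner point of conductor $e$. Choose $R\in A(\overline\Q)$ with $mR=h(P)=D_nP_n$. The cocycle
\begin{equation} \label{cocycle}
g\longmapsto (g-1)R-z_g(P),\qquad g\in G_H,
\end{equation}
defines a class $\xi(n)\in H^1(H,A[m])$. We set
\[ \ka(n)=\ka_M(n)=\cor_{H/K}\xi(n)\in H^1(K,A[m]). \]
Over $K[n]$, this is the Kummer class of Kolyvagin's derived point. Hence it is the usual Kolyvagin class whenever $A(K[n])[p]=0$, and (\ref{cocycle}) is McCallum's formula \cite{Mc}.

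\begin{theorem} \label{kol modular}
For $n\in\cN_M$, the image of $6\cdot4^{\nu(n)}\cor_{K/\Q}\ka(n)$ in $H^1(\Q,A)$ is modular.
\end{theorem}

\begin{proof}
Put $X=Y/C$. The corresponding open subgroup of $\mathrm{GL}_2(\widehat\Z)$ has surjective determinant and contains the scalars. Thus $X$ is geometrically connected, and only newforms with trivial character contribute to its cohomology. By the Eichler--Shimura relation and Faltings' isogeny theorem, the Jacobian of $X$ is modular (compare \cite{Ch}).

Consider the \'etale $A[m]$-torsor
\[ Y'=\{(Q,a)\in Y\times A : ma=6h(Q)\} \]
over $Y$. By the cocycle relation, the rule $\ga(Q,a)=(\ga Q,\,a+6z_\ga(Q))$ lifts the action of $C$ to $Y'$.

The stabilizer in $C$ of a non-cuspidal point $Q$ has order at most $3$. The stabilizer of a cusp is trivial, because $C$ contains no non-trivial unipotent element. On the stabilizer of $Q$, the map $\ga\mapsto z_\ga(Q)$ is a homomorphism, and so it is killed by $6$. Stabilizers therefore act trivially on the fibres of $Y'$, and $Y'/C$ is an \'etale $A[m]$-torsor over $X$. Let $\eta$ be its class.

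Let $D_0$ be the pullback of $\infty$ to $X$. Since $h$ and the $z_\ga$ vanish above $\infty$, the equation $a=0$ defines a section of $Y'/C$ over the support of $D_0$. Hence $\eta(D_0)=0$. The degree of $D_0$ is $d=\prod_{\ell\mid n}\ell(\ell-1)$, which is $2^{\nu(n)}$ times a $p$-adic unit.

The image $\overline P$ of $P$ lies in $X(H)$, and the fibre of $Y'/C$ over $\overline P$ is identified with $\{a: ma=6h(P)\}$. Suppose that $g\in G_H$ corresponds to $\ga\in C$. Then $g(P,a)=(\ga P,ga)$, and $\ga^{-1}$ sends this point to $(P,\,ga-6z_\ga(P))$. Taking $a=6R$ shows that $\overline P^*\eta=6\xi(n)$. Let $D$ be the divisor on $X$ obtained by pushing forward $\mathrm{Spec}\,H$ along $\overline P$. Then $\eta(D)=6\cor_{K/\Q}\ka(n)$, and the theorem follows from Proposition \ref{torsor}.
\end{proof}

We next record the local properties of $\ka(n)$. They are classical (see \cite{Gr, Mc}), but we need them with no hypothesis on $p$. We say that a class in $H^1(k,A[m])$ is \textit{Kummer at $v$} if it dies in $H^1(k_v,A)$.

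Let $\ell$ be a Kolyvagin prime of level $M$, and let $\lambda$ be the prime of $K$ above it. Fix a Frobenius element $\Fr\in G_{\Q_\ell}$, and an element $i_\ell$ of the inertia group which acts as $\sigma_\ell$ on $K[\ell]$. The relation $\Fr^2-a_\ell\Fr+\ell=0$ shows that $\Fr^2=1$ on $A[m]$. Thus $H^1(K_\lambda,A[m])=\Hom(G_{K_\lambda},A[m])$. For $x$ in this group, put $\partial_\ell x=x(i_\ell)$. The class $x$ is Kummer if and only if it is unramified, that is, if and only if $\partial_\ell x=0$. In this case it is determined by $u_\ell x=x(\Fr^2)$. Since $\ell\equiv-1\pmod m$, we have
\begin{equation} \label{tau}
u_\ell(\tau x)=\Fr\,u_\ell x,\qquad \partial_\ell(\tau x)=-\Fr\,\partial_\ell x .
\end{equation}
We call $x$ \textit{transverse} if it dies over the completion of $K[\ell]$. This completion is cyclic and totally ramified over $K_\lambda$, so a class which is both transverse and unramified is zero.

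\begin{proposition} \label{local}
Let $t$ be the product of the orders of the geometric component groups of $A$ over $K$. Let $n\in\cN_M$.
\begin{enumerate}
\item[(a)] The class $t\ka(n)$ is Kummer at every place not dividing $n$, and $\ka(n)$ itself is Kummer at those of good reduction.
\item[(b)] The class $\ka(n)$ is transverse at every $\ell\mid n$.
\item[(c)] For $\ell\mid n$, we have $\partial_\ell\ka(n)=\Fr\,u_\ell\ka(n/\ell)$. Consequently,
\[ \partial_\ell\big((1\pm\tau)\ka(n)\big)=\Fr\,u_\ell\big((1\mp\tau)\ka(n/\ell)\big). \]
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $\xi(n)$ in $H^1(H,A)$ is inflated from $\Gal(K[n]/H)$, and $K[n]/K$ is unramified outside $n$. An unramified class in $H^1(H_w,A)$ is killed by the order of the component group \cite[Proposition I.3.8]{Mi}. This gives (a).

For $\ell\mid n$, the prime $\lambda$ splits completely in $K[n/\ell]$. The localization of $\ka(n)$ is therefore the sum of the localizations of the conjugates of $\xi(n)$ under $\Gal(H/K)$. These conjugates are given by (\ref{cocycle}) with $P$ replaced by a conjugate, and the following computation applies to each of them. We denote reduction modulo a prime above $\ell$ by a tilde. It is injective on $A[m]$.

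The group $C_\ell$ is the inertia group of $\lambda$ in $K[n]/K$, and the residue field is $\F_{\ell^2}$. Hence the reduction of $D_nP_n$ lies in $\frac{\ell(\ell+1)}2\widetilde A(\F_{\ell^2})\subseteq m\widetilde A(\F_{\ell^2})$. It follows that $\widetilde R\in\widetilde A(\F_{\ell^2})$. So (\ref{cocycle}) vanishes on the local Galois group of $K[n]$, which proves (b).

For (c), choose $R'$ with $mR'=D_{n/\ell}P_{n/\ell}$, so that $u_\ell\xi(n/\ell)$ reduces to $(\Fr^2-1)\widetilde R'$. The congruence $P_n\equiv\Fr\,P_{n/\ell}$ holds modulo every prime above $\ell$ \cite[Proposition 3.7]{Gr}. By (\ref{derivative}) and (\ref{cocycle}), the point $\partial_\ell\xi(n)$ reduces to
\[ -\widetilde{z_{\sigma_\ell}(P)}=-\big((\ell+1)\Fr-a_\ell\big)\widetilde R'=-\ell\,\Fr^{-1}(\Fr^2-1)\widetilde R'. \]
Since $-\ell\,\Fr^{-1}=\Fr$ on $A[m]$, we get the first formula. The second follows from (\ref{tau}).
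\end{proof}

Finally, dividing a polarization by a suitable element of the Hecke field gives an $\Op_f$-linear isogeny $A\lra A^t$ of degree prime to $p$. This yields a perfect alternating pairing $e:A[m]\times A[m]\lra\mu_m$ with $e(ow,w')=e(w,ow')$ for $o\in\Op_f$. By Tate duality, the Kummer classes form their own annihilator under the local pairings $\langle\ ,\ \rangle_v$ induced by $e$. At a Kolyvagin prime, for a suitable identification of $\mu_m$ with $\frac1m\Z/\Z$, we have
\begin{equation} \label{pairing}
\begin{aligned}
\langle x,y\rangle_\lambda&=e(u_\ell x,\partial_\ell y) &&\text{if $x$ is unramified,}\\
2\langle x,y\rangle_\lambda&=0 &&\text{if $x$ and $y$ are transverse.}
\end{aligned}
\end{equation}
The second formula holds because the cup product of a character with itself is killed by $2$.

\section{A criterion for modularity} \label{criterion}

An element $x$ of a $\Z/p^M$-module is called \textit{$b$-large} if $p^{M-b}x\neq0$. An integer is called \textit{bounded} if it can be chosen independently of $M$. Multipliers described as bounded are understood to be nonzero.

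\begin{defn}
A newform $f$ \textit{satisfies $(K_p)$} with a Heegner field $K$ if there is an integer $b$ with the following property. For every prime $\fp\mid p$ of $\Op_f$, every sufficiently large $M$ and every finite set $S$ of primes, there is an $n\in\cN_M$ prime to $S$ such that $\nu(n)\leq b$ and the $\fp$-component of $\ka_M(n)$ is $b$-large.
\end{defn}

\begin{remark} \label{rank one}
Suppose that $L(f,s)$ vanishes to order at most one at $s=1$. By \cite[Theorem B]{FH}, there are infinitely many Heegner fields $K$ of odd discriminant with $L'(f/K,1)\neq0$. By the Gross--Zagier formula \cite{GZ}, the point $\Tr_{H/K}P_1$ then has infinite order, and so it generates a free $\Op_f$-module. Its Kummer class is $\ka_M(1)$. Hence $f$ satisfies $(K_p)$ with these fields for every $p$, with $n=1$.
\end{remark}

Let $B$ be isogenous to $\prod_iA_i$, where each $A_i$ is attached as in Section \ref{Kolyvagin classes} to a newform $f_i$ satisfying $(K_p)$ with a field $K_i$. Let $F$ be the compositum of $\Q(B[p^\infty])$ and all the $K_i$. Let $\Sigma$ be the set of $\sigma\in G_\Q$ which are non-trivial on every $K_i$ and have eigenvalues $1$ and $-1$ on every $\fp$-adic Tate module $T_\fp A_i$, $\fp\mid p$. This set contains $\rho$, is stable under conjugation, and is a union of cosets of $G_F$. Moreover, $\sigma^2\in G_F$ for every $\sigma\in\Sigma$.

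We say that $y\in H^1(\Q,B^t[p^s])$ is \textit{$\Sigma$-trivial} if $y(\sigma)\in(\sigma-1)B^t[p^s]$ for all $\sigma\in\Sigma$. For such a class, the identity $y(\sigma g)=y(\sigma)+\sigma y(g)$ gives
\begin{equation} \label{sigma trivial}
y(G_F)\subseteq(\sigma-1)B^t[p^s]\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
In particular, every $\sigma\in\Sigma$ acts as $-1$ on the $G_\Q$-module $y(G_F)$.

\begin{theorem} \label{crit}
Let $B$ be as above, and let $\iota:A\lra B$ be an embedding of abelian varieties. Suppose that for every $s$, the dual map
\[ \iota^t:\Sel_{p^s}(B^t)\lra\Sel_{p^s}(A^t) \]
kills all $\Sigma$-trivial classes. Then every class in $\Sha(A)[p^\infty]$ is modular.
\end{theorem}

The proof rests on three lemmas. Given a pair $(i,\fp)$, we write $\Op$ for the completion of $\Op_{f_i}$ at $\fp$, and we put $T=T_\fp A_i$ and $W=T/p^MT$. We also write $\ka(n)$ for the $\fp$-component in $H^1(K_i,W)$. For $\sigma\in\Sigma$, let $W^\pm$ be the images in $W$ of the two eigenlines of $\sigma$ in $T$. They are free of rank one over $\Op/p^M$, and $(1\pm\sigma)W\subseteq W^\pm$.

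We shall repeatedly use Sah's lemma: if $\ga$ is central in a profinite group, then $\ga-1$ kills its cohomology. We give $G_F$ the Haar measure of total mass one.

\begin{lemma} \label{measure}
There is a bounded $b_0$ with the following property. Let $\sigma\in\Sigma$, and let $y\in H^1(K_i,W)$ satisfy $\tau y=\pm y$ and $p^{j+b_0}y\neq0$. Then for $0\leq k\leq j$, the set of $g\in G_F$ with $p^{j-k}y((\sigma g)^2)=0$ has measure at most $p^{-k-1}$.
\end{lemma}

\begin{proof}
The restriction of $y$ to $G_F$ is a homomorphism with $G_\Q$-stable image, and $y(\sigma g\sigma^{-1})=\pm\sigma y(g)$. Hence
\begin{equation} \label{psi}
y((\sigma g)^2)=y(\sigma^2)+\psi(g),\qquad \psi(g)=(1\pm\sigma)y(g).
\end{equation}
It suffices to show that $p^j\psi\neq0$. Indeed, the homomorphism $p^{j-k}\psi$ then has image of order at least $p^{k+1}$, and the set in question is one of its fibres.

By Bogomolov's theorem \cite{Bo}, some element of $G_\Q$ acts on $T_pB$ as a scalar $u\in\Z_p^\times$ of infinite order. Its square is central in $\Gal(F/K_i)$. So $H^1(\Gal(F/K_i),W)$ is killed by $p^{b_1}$, where $b_1$ is the valuation of $u^2-1$. Since $T\otimes\Q_p$ is absolutely irreducible \cite{Ri}, the image of $\Op[G_\Q]$ contains $p^{b_2}\End_\Op(T)$ for some $b_2$.

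Suppose that $p^j\psi=0$, and let $w\in y(G_F)$. Some endomorphism of $T$ sends $w$ to an element $w'\in W^\pm$ of the same order. Then $p^{b_2}w'$ lies in the $\Op$-span of $y(G_F)$, and so $2p^{j+b_2}w'=0$. Thus $p^{j+b_2+1}y$ vanishes on $G_F$, and $p^{j+b_1+b_2+1}y=0$. We may therefore take $b_0=b_1+b_2+1$.
\end{proof}

\begin{lemma} \label{primes}
There is a bounded $b$ such that for all large $M$ we can find the following. For each pair $(i,\fp)$, there are coprime $n,n'\in\cN_M$ with at most $b$ prime factors. There is a set $\cL$ of primes which divide none of these integers and are Kolyvagin primes of level $M$ for every $(f_i,K_i)$. These data satisfy:
\begin{enumerate}
\item[(a)] For $\ell\in\cL$, the element $\Fr$ acts on $W$ as an element of $\Sigma$, and both $u_\ell((1-\tau)\ka(n))$ and $u_\ell((1-\tau)\ka(n'))$ are $b$-large.
\item[(b)] If $y\in H^1(K_i,W)$ is locally trivial at every $\ell\in\cL$, then $p^by=0$.
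\item[(c)] If $y\in H^1(\Q,B^t[p^s])$ is locally trivial at every $\ell\in\cL$, then $y$ is $\Sigma$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, ``large'' means $b'$-large for some bounded $b'$. Note that a prime whose Frobenius agrees with an element of $\Sigma$ on the $K_i$, on the $A_i[p^M]$ and on $\mu_{2p^M}$ is a Kolyvagin prime of level $M$, with finitely many exceptions.

Take $n$ as in $(K_p)$. Then one of $(1\pm\tau)\ka(n)$ is large. If $(1+\tau)\ka(n)$ is large, Lemma \ref{measure} and Chebotarev's theorem give infinitely many Kolyvagin primes $\ell$ for which $u_\ell((1+\tau)\ka(n))$ is large. For these, $(1-\tau)\ka(n\ell)$ is large by Proposition \ref{local}(c). So we may assume that $(1-\tau)\ka(n)$ is large. Repeating this away from the primes dividing $n$ gives $n'$.

Let $\Omega$ be the set of all the classes $(1-\tau)\ka(n)$ and $(1-\tau)\ka(n')$, as $(i,\fp)$ varies. Its cardinality is bounded, so there is a bounded $k$ with $|\Omega|\,p^{-k-1}<1/2$. By Lemma \ref{measure}, there is a bounded $b>b_0$ such that the set
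\[ \Sigma'=\{\sigma\in\Sigma : \omega(\sigma^2)\text{ is $b$-large for all }\omega\in\Omega\} \]
has measure greater than $1/2$ in every coset of $G_F$ contained in $\Sigma$.

Choose a finite Galois extension of $\Q$ which contains the $K_i$, the $\Q(A_i[p^M])$ and $\mu_{2p^M}$, and over which the classes in $\Omega$ vanish. Let $\cL$ consist of all sufficiently large primes whose Frobenius in this extension comes from $\Sigma'$. Then (a) holds. Moreover, every $\sigma\in\Sigma'$ restricts, on any given finite Galois extension of $\Q$, to a Frobenius element of infinitely many $\ell\in\cL$.

In (b), it follows that each eigenclass $y'=(1\pm\tau)y$ satisfies $y'(\sigma^2)=0$ for all $\sigma\in\Sigma'$. Lemma \ref{measure} with $j=k=0$ gives $p^{b_0}y'=0$. Hence $2p^{b_0}y=0$.

In (c), it follows that $y(\sigma)\in(\sigma-1)B^t[p^s]$ for all $\sigma\in\Sigma'$. For $\sigma\in\Sigma$, the map $g\mapsto y(\sigma g)$ from $G_F$ to $B^t[p^s]/(\sigma-1)B^t[p^s]$ is a constant plus a homomorphism. It vanishes on a set of measure greater than $1/2$, and so it vanishes identically.
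\end{proof}

\begin{lemma} \label{bounded}
There is a bounded $s$ such that $p^sx$ is modular for every $x\in H^1(\Q,B)[p^M]$ which is locally trivial outside $\cL$.
\end{lemma}

\begin{proof}
There are isogenies $B\lra\prod A_i\lra B$ whose composite is multiplication by an integer. By Lemma \ref{formal}, it suffices to treat the image in $H^1(\Q,A_i)$ of a class in $H^1(\Q,W)$ which is Kummer outside $\cL$. Write $K=K_i$. Let $U\subseteq H^1(K,W)$ be the $\Op$-module generated by the classes
\[ v_\ell=t(1+\tau)\ka(n\ell),\qquad v'_\ell=t(1+\tau)\ka(n'\ell),\qquad\ell\in\cL . \]
By Theorem \ref{kol modular} and Lemma \ref{formal}, a bounded multiple of $\cor_{K/\Q}U$ has modular image. Restriction to $K$ followed by corestriction is multiplication by $2$. It is therefore enough to prove the following claim: if $x\in H^1(K,W)$ is $\tau$-invariant and Kummer outside $\cL$, then a bounded multiple of $x$ lies in $U$.

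Suppose first that $x$ is locally trivial at the primes dividing $n$. Let $\ell\in\cL$, and form $W^\pm$ using an element of $\Sigma$ which acts as $\Fr$. By (\ref{tau}), both $2\partial_\ell x$ and $2\partial_\ell v_\ell$ lie in $W^-$. By Proposition \ref{local}(c) and Lemma \ref{primes}(a), there is a bounded $b'$ with
\begin{equation} \label{residue}
p^{b'}W^-\subseteq\Op\cdot\partial_\ell v_\ell .
\end{equation}
Since $x$ is ramified at only finitely many primes, there is a finite sum $\sum o_\ell v_\ell$ such that
\[ x_1=2p^{b'}x-\sum o_\ell v_\ell \]
is unramified at every prime of $\cL$. By Proposition \ref{local}, the class $x_1$ is Kummer outside $n$ and transverse at the primes dividing $n$. It is also $\tau$-invariant.

For $\ell\in\cL$ and $o\in\Op$, the local pairings of $x_1$ with $ov_\ell$ sum to zero. The terms outside $n\ell$ vanish, and by (\ref{pairing}) the terms at $n$ are killed by $2$. Hence $e(2u_\ell x_1,o\,\partial_\ell v_\ell)=0$. By (\ref{residue}), the element $2p^{b'}u_\ell x_1$ is orthogonal to $W^-$. By (\ref{tau}) it lies in $W^+$, which is isotropic. It is therefore orthogonal to $W^++W^-\supseteq2W$, and so $4p^{b'}u_\ell x_1=0$. Lemma \ref{primes}(b) now gives $4p^{b'+b}x_1=0$. This proves the claim in this case. The same argument applies with $n'$ in place of $n$.

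Now let $x$ be arbitrary. For a finite set $\cQ\subseteq\cL$, let $\mathcal S_\cQ$ be the finite group of classes in $H^1(K,W)$ which are Kummer outside $nn'$ and locally trivial at $\cQ$. By Lemma \ref{primes}(b), we can choose $\cQ$ so that $p^b\mathcal S_\cQ=0$. By Poitou--Tate duality, an element of $\bigoplus_{v\mid nn'}H^1(K_v,W)$ which is orthogonal to $\mathcal S_\cQ$ comes from a global class which is Kummer outside $\cQ$ and $nn'$. So there is such a class $x'$ whose localization is $0$ at $n$ and that of $p^bx$ at $n'$. The classes
\[ (1+\tau)x'\qquad\text{and}\qquad2p^bx-(1+\tau)x' \]
are $\tau$-invariant and Kummer outside $\cL$. The first is locally trivial at $n$, and the second at $n'$. The claim holds for both of them, and hence for $x$.
\end{proof}

To finish, we use the Cassels--Tate pairing in the form given by Morgan and Smith \cite[Theorem 1.3]{MS}. Let $0\to Z_1\to Z\to Z_2\to0$ be an exact sequence of finite $G_\Q$-modules. Give $Z$ local conditions which are unramified almost everywhere. Give $Z_1$ their preimages, $Z_2$ their images, and the Cartier dual $Z_1^\vee$ the orthogonal conditions. Then there is a pairing
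\[ \Sel(Z_2)\times\Sel(Z_1^\vee)\lra\Q/\Z \]
whose left kernel is the image of $\Sel(Z)$. It is natural for morphisms of such sequences which respect the local conditions.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $c\in\Sha(A)$ be killed by $p^k$, and lift it to $\tilde c\in\Sel_{p^k}(A)$. Take $s$ as in Lemma \ref{bounded}, and then take a large $M\geq k+s$. By Lemma \ref{primes}(c), there is a finite set $\cQ\subseteq\cL$ such that every class in $\Sel_{p^s}(B^t)$ which is locally trivial at $\cQ$ is $\Sigma$-trivial. Consider the sequence
\[ 0\lra B[p^s]\lra B[p^{s+k}]\overset{p^s}{\lra}B[p^k]\lra0 . \]
On the middle term, impose the Kummer condition outside $\cQ$ and no condition at $\cQ$. Then $\Sel(Z_1^\vee)$ consists of the classes $y\in\Sel_{p^s}(B^t)$ which are locally trivial at $\cQ$. All of these satisfy $\iota^ty=0$.

The map $\iota$ gives a morphism to this sequence from the corresponding sequence for $A$, with the Kummer conditions everywhere. By naturality, the pairing of $\iota_*\tilde c$ with $y$ equals that of $\tilde c$ with $\iota^ty$, which is zero. Hence $\iota_*\tilde c$ lifts to a class in $H^1(\Q,B[p^{s+k}])$ which is Kummer outside $\cQ$. Its image $x\in H^1(\Q,B)$ satisfies $p^sx=\iota_*c$. By Lemma \ref{bounded}, the class $\iota_*c$ is modular. As $\iota$ is an embedding, so is $c$.
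\end{proof}

\section{The main results} \label{main results}

We now apply the criterion, with the aim of proving the following.

\begin{theorem} \label{main theorem}
Let $E$ be an elliptic curve over $\Q$. Every class in $\Sha(E)[p^\infty]$ is modular in each of the following cases.
\begin{enumerate}
\item[(a)] $p$ is odd, $E[p]$ is irreducible, and $E$ has analytic rank at most one.
\item[(b)] $p\geq 5$ is a prime of good ordinary reduction, and $E[p]$ is irreducible.
\item[(c)] $p=2$, $E[2]$ is irreducible, the Galois image on $T_2E$ contains $-1$, and $E$ has analytic rank at most one.
\item[(d)] $p=2$, and \textup{(G)} holds for $E$.
\end{enumerate}
\end{theorem}

For odd $p$, we can work in any dimension.

\begin{theorem} \label{odd}
Let $p$ be odd. Let $A$ be a modular abelian variety all of whose newforms satisfy $(K_p)$; for instance, they may all have analytic rank at most one. Assume that
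\begin{enumerate}
\item[(i)] $A^t[p]$ has no nonzero $G_\Q$-submodule on which $\rho$ acts as $-1$, and
\item[(ii)] some element of $G_\Q$ acts on $A[p]$ as a scalar different from $1$.
\end{enumerate}
Then every class in $\Sha(A)[p^\infty]$ is modular.
\end{theorem}

\begin{proof}
We apply Theorem \ref{crit} with $B=A$. Let $y$ be $\Sigma$-trivial. By (\ref{sigma trivial}) and (i), we have $y(G_F)=0$, and so $y$ is inflated from $\Gal(F/\Q)$. The $p^j$-th powers of the element in (ii) converge on $T_pA$ to a scalar root of unity $\zeta\not\equiv1\pmod p$. An element acting as $\zeta$ is central in $\Gal(F/\Q)$. Hence $y=0$ by Sah's lemma.
\end{proof}

\begin{lemma} \label{scalar}
If $p$ is odd and $E[p]$ is irreducible, then $E$ satisfies \textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
Condition (i) is clear. Let $G\subseteq\mathrm{GL}_2(\F_p)$ be the Galois image. It is absolutely irreducible, since it contains $\rho$. Suppose that it contains no scalar other than $1$. By \cite[Propositions 15 and 16]{Se}, the order of $G$ is prime to $p$, and $G$ is dihedral or isomorphic to $A_4$, $S_4$ or $A_5$. The only involution in $\mathrm{SL}_2(\F_p)$ is $-1$, so the determinant is injective on a Sylow $2$-subgroup of $G$. This subgroup is thus cyclic, and $G$ is dihedral of order $2r$ with $r>1$ odd. The determinant is surjective, which forces $p=3$. But a subgroup of $\mathrm{GL}_2(\F_3)$ of order prime to $3$ is a $2$-group, a contradiction.
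\end{proof}

In higher rank, $(K_p)$ follows from Kolyvagin's conjecture. The proof is Kolyvagin's exchange of primes \cite{Ko, Mc}, which we include because we do not assume a surjective Galois image.

\begin{proposition} \label{swap}
Let $E$ have conductor $N$, let $p\nmid2N$, and suppose that $E[p]$ is irreducible. Let $K$ be a Heegner field of odd discriminant prime to $p$. If $\ka_M(n)\neq0$ for some $M$ and some $n\in\cN_M$, then the newform of $E$ satisfies $(K_p)$ with $K$.
\end{proposition}

\begin{proof}
We have $E(K)[p]=0$. In this situation, $\ka_M(n)$ is Kummer at all places outside $n$, without the factor $t$ (see \cite[Proposition 6.2(1)]{Gr} and \cite[\S1.1.2]{BCGS}). For $M'\leq M$, the map $H^1(K,E[p^{M'}])\lra H^1(K,E[p^M])$ is injective, and by (\ref{cocycle}) it sends $\ka_{M'}(n)$ to $p^{M-M'}\ka_M(n)$.

Let $M_0$ be the least level at which some class is nonzero. For $n\in\cN_{M_0}$, the class $\ka_{M_0}(n)$ then comes from a unique $\bar\ka(n)\in H^1(K,E[p])$. These classes are Kummer outside $n$ and satisfy Proposition \ref{local}(b) and (c). Take $n$ with $\bar\ka(n)\neq0$, and let $\ell_0\mid n$. We shall show that for every $M\geq M_0$, there are infinitely many Kolyvagin primes $\ell$ of level $M$ with $\bar\ka(n\ell/\ell_0)\neq0$. Replacing the primes of $n$ one at a time will then give an integer in $\cN_M$, with $\nu(n)$ prime factors and prime to any given finite set, whose class $\ka_M$ is $M_0$-large.

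Choose $\eps=\pm1$ with $y=(1+\eps\tau)\bar\ka(n)\neq0$. Consider the classes in $H^1(K,E[p])$ which are Kummer outside $n$ and transverse at $n/\ell_0$. These local conditions are self-dual and $\tau$-stable. By Poitou--Tate duality, the image of this group in $H^1(K_{\lambda_0},E[p])$ is its own annihilator, where $\lambda_0$ is the prime above $\ell_0$. The two $\tau$-eigenspaces of the local group are two-dimensional and orthogonal to each other. So there is a nonzero class $x$ of this kind with $\tau x=-\eps x$.

Put $F=K(E[p^\infty])$. The field $K$ is ramified at a prime not dividing $Np$, and so it is linearly disjoint from $\Q(E[p^\infty])$. By Lemma \ref{scalar} and the argument of Theorem \ref{odd}, we have $H^1(\Gal(F/K),E[p])=0$. Hence $x(G_F)=y(G_F)=E[p]$. By (\ref{psi}), each of $x((\rho g)^2)$ and $y((\rho g)^2)$ vanishes on a set of $g\in G_F$ of measure $1/p<1/2$. Chebotarev's theorem gives infinitely many Kolyvagin primes $\ell\nmid n$ of level $M$ with $u_\ell x\neq0$ and $u_\ell y\neq0$.

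Let $v=(1-\eps\tau)\bar\ka(n\ell)$. Then $\partial_\ell v=\Fr\,u_\ell y\neq0$. By (\ref{tau}), the points $u_\ell x$ and $\partial_\ell v$ lie in opposite eigenlines of $\Fr$, so $\langle x,v\rangle_\lambda\neq0$. All the other local pairings vanish, except possibly the one at $\lambda_0$. Hence $v$, and therefore $\bar\ka(n\ell)$, is nonzero at $\lambda_0$. The latter class is transverse there, so $\partial_{\ell_0}\bar\ka(n\ell)\neq0$. Proposition \ref{local}(c) now gives $\bar\ka(n\ell/\ell_0)\neq0$.
\end{proof}

We turn to $p=2$. A multiquadratic field $L$ is called \textit{admissible} for $A$ if each of its quadratic subfields is ramified at some odd prime of good reduction for $A$.

\begin{proposition} \label{two}
Let $A$ be isogenous to a product of elliptic curves $E_j$ over $\Q$. There is an integer $r_0$, depending only on $A$, with the following property. Suppose that there is an admissible field $L$ of degree $2^r$, $r\geq r_0$, such that the twists of the $E_j$ by all characters of $\Delta=\Gal(L/\Q)$ have analytic rank at most one. Then every class in $\Sha(A)[2^\infty]$ is modular.

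If $A$ is an elliptic curve with $A[2]$ irreducible and with $-1$ in the Galois image on $T_2A$, one may take $r_0=1$.
\end{proposition}

\begin{proof}
Let $B=\Res_{L/\Q}A_L$, and let $\iota:A\lra B$ be the natural embedding. The variety $B$ is isogenous to the product of the twists in the statement. By Remark \ref{rank one}, we can choose the fields $K_i$ successively so that each is ramified at a prime which is unramified in $\Q(A[2^\infty])$, in $L$ and in the preceding $K_i$. Let $F_0$ be the compositum of $\Q(A[2^\infty])$ and the $K_i$. This choice and the admissibility of $L$ give $F_0\cap L=\Q$. Thus
\[ \Gal(F/\Q)=\Gal(F_0/\Q)\times\Delta, \]
and $\Sigma$ contains the lifts of $(\rho,\delta)$ for all $\delta\in\Delta$.

We have $B^t[2^s]=A^t[2^s]\otimes\Z[\Delta]$, and $\iota^t$ is induced by the augmentation. The group $\Delta$ acts on $B^t$ by automorphisms, and on $B^t[2^s]$ this agrees with the Galois action of $1\times\Delta$. Let $y\in\Sel_{2^s}(B^t)$ be $\Sigma$-trivial. By (\ref{sigma trivial}), every $(\rho,\delta)$ acts as $-1$ on $y(G_F)$. Hence $y(G_F)$ is fixed by $\Delta$ and killed by $1+(\rho,1)$.

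The $\Q_2$-algebra generated by $G_\Q$ in $\End(T_2A^t)\otimes\Q_2$ is a product of copies of $M_2(\Q_2)$, and $1+\rho$ is nonzero in each factor. So the two-sided ideal generated by $1+\rho$ in the image of $\Z_2[G_\Q]$ contains a power $2^{e_1}$ depending only on $A$. Since $y(G_F)$ is Galois stable, it is killed by $2^{e_1}$. It follows that $2^{e_1}y$ and $(\delta-1)y$ are inflated from $\Gal(F/\Q)$.

The centre of this group contains $\Delta$. By \cite{Bo}, it also contains an element acting as a scalar $u\neq1$, where $u$ depends only on $A$. Sah's lemma gives
\[ 2^{e_2}y=0\qquad\text{and}\qquad(\delta'-1)(\delta-1)y=0\quad(\delta,\delta'\in\Delta), \]
where $e_2$ is the valuation of $2^{e_1}(u-1)$. If $\delta_1,\dots,\delta_r$ is a basis of $\Delta$, the norm element is
\[ N_\Delta=\prod_{k=1}^r\big(2+(\delta_k-1)\big). \]
Expanding the product shows that $N_\Delta y=0$ as soon as $r\geq r_0:=e_2+1$.

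In the special case, $y(G_F)$ is a Galois submodule of $(B^t[2^s])^\Delta\cong A^t[2^s]$. By (\ref{sigma trivial}), it lies in the cyclic group $(\rho-1)A^t[2^s]$. Since $A[2]$ is irreducible, it is zero. So $y$ is itself inflated, and it is killed by $2$ and by every $\delta-1$. Hence $N_\Delta y=0$ for all $r\geq1$.

Under Shapiro's isomorphism, $N_\Delta y$ is the restriction of $\iota^ty$ to $L$. Therefore $\iota^ty$ lies in
\[ H^1(\Delta,A^t(L)[2^s])=\Hom(\Delta,A^t(\Q)[2^s]). \]
Being a Selmer class, it is unramified at the odd primes of good reduction. As $L$ is admissible, this forces $\iota^ty=0$. Theorem \ref{crit} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Case (a) follows from Remark \ref{rank one}, Theorem \ref{odd} and Lemma \ref{scalar}.

For (b), choose a Heegner field $K$ of odd discriminant in which $p$ splits. Burungale, Castella, Grossi and Skinner \cite[Theorem A]{BCGS} prove that for such $K$, and for $p>3$ good ordinary with $E[p]$ irreducible, some Kolyvagin class is nonzero. Proposition \ref{swap} gives $(K_p)$, and we conclude as in (a).

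For (c), by \cite[Theorem B]{FH} there are infinitely many quadratic twists of $E$ of analytic rank at most one. All but finitely many quadratic fields are admissible. We may therefore apply the last part of Proposition \ref{two}.

It remains to prove (d). Hypothesis (G) passes to the twists of $E$, because multiplication by a fixed square class preserves sets of density zero. Given finitely many twists $E_j$ of $E$, we can thus find multiquadratic fields of any degree, admissible for $\prod E_j$, such that all twists of the $E_j$ by their non-trivial characters have analytic rank at most one. Indeed, we choose the generators $\sqrt{d_1},\sqrt{d_2},\dots$ in turn. At each step, we need finitely many conditions of density one, and we need $d_k$ to have a new prime factor (compare \cite{Di}).

Let $c\in\Sha(E)$ be killed by $2^k$, and lift it to $\tilde c\in\Sel_{2^k}(E)$. Choose a field $L_0$ as above for the single curve $E$, of degree $2^r$ with $r\geq k+3$. Let $A$ be the kernel of the trace map $\Res_{L_0/\Q}E\lra E$. It is an abelian variety, isogenous to the product of the twists of $E$ by the non-trivial characters of $\Gal(L_0/\Q)$. These twists have analytic rank at most one. Choosing a second multiquadratic field for them, we see from Proposition \ref{two} that every class in $\Sha(A)[2^\infty]$ is modular.

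Let $j:E\lra\Res_{L_0/\Q}E$ be the natural embedding. Its composite with the trace is $2^r$, so it restricts to an injection $\beta:E[2^k]\lra A$. We claim that $\beta_*\tilde c\in\Sha(A)$. At a place $v$, the class $\tilde c$ is represented by $g\mapsto(g-1)R$ for some $R$ with $2^kR\in E(\Q_v)$. The local degrees of $L_0$ divide $8$. Hence $2^rR\in8E(\Q_v)$ is the trace of a point $R_1\in E(L_0\otimes\Q_v)$. Then $j(R)-R_1$ lies in $A(\overline\Q_v)$, and its coboundary represents $\beta_*\tilde c$ at $v$. This proves the claim.

Thus $\beta_*\tilde c$ is modular. By Lemma \ref{formal} with $Z=E[2^k]$, so is $c$.
\end{proof}

\section{Some further remarks} \label{remarks}

For elliptic curves, granted (G), two cases of the conjecture remain open.

The first is that of analytic rank at least two, at odd primes not covered by Theorem \ref{main theorem}(b). At an odd prime of good reduction with $E[p]$ irreducible, Proposition \ref{swap} and Theorem \ref{odd} reduce this case to Kolyvagin's conjecture.

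The second is that of an odd prime $p$ for which $E$ has a rational $p$-isogeny. Theorem \ref{odd} covers such a prime only when (i) and (ii) hold. If they fail, there may be nonzero $\Sigma$-trivial classes, and we have no analogue of the quadratic twists used at $p=2$. Some enlargement of $E$ is then unavoidable for our method. Indeed, the proof of Theorem \ref{crit} shows that $\iota_*c$ is divisible by every power of $p$ in $H^1(\Q,B)$, and Creutz \cite{Cr} has shown that this can fail for $B=E$ when $p=2$ or $3$.

In higher dimension, our results are limited to Theorems \ref{crit} and \ref{odd} and Proposition \ref{two}. Finally, as in the conjecture, our classes are visible in quotients of $J_0(N')$ for some $N'$. We do not claim that they are visible in $J_0(N')$ itself.

\section{Some classes of examples} \label{examples}

We close with families of curves for which the conjecture holds at all primes at once.

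\begin{corollary} \label{density}
Let $E/\Q$ have analytic rank at most one, and suppose that its adelic Galois image has index two in $\mathrm{GL}_2(\widehat\Z)$. Then every class in $\Sha(E)$ is modular. In particular, this conclusion holds for at least $66.48\%$ of the elliptic curves over $\Q$, ordered by height.
\end{corollary}

\begin{proof}
The Galois image contains the commutator subgroup of $\mathrm{GL}_2(\widehat\Z)$. This subgroup contains $-1$ and acts irreducibly on $E[p]$ for every $p$. Hence Theorem \ref{main theorem}(a) and (c) cover all primes. By Jones \cite{Jo}, the curves with an image of index two have density one. By Bhargava, Skinner and Zhang \cite{BSZ}, the curves of analytic rank at most one have lower density at least $66.48\%$.
\end{proof}

\begin{corollary}
Let $E/\Q$ have no rational isogeny of odd prime degree, and assume \textup{(G)} for $E$. Then every class in $\Sha(E^{(d)})$ is modular whenever $E^{(d)}$ has analytic rank at most one. In particular, this holds for a set of squarefree $d$ of density one.
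\end{corollary}

\begin{proof}
The module $E^{(d)}[p]$ is irreducible for every odd $p$, and (G) holds for $E^{(d)}$. Now apply Theorem \ref{main theorem}(a) and (d).
\end{proof}

The last corollary applies, for example, to the congruent number curves $y^2=x^3-d^2x$.

\end{document}
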